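\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Doubling in quotients]{Doubling in quotients of nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically how much the doubling constant of a set can
increase under a group homomorphism. Among finite sets with $|A^2|\leq K|A|$,
the supremum of the doubling constants of their homomorphic images is
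\[
 K^3-O(K^2).
\]
This disproves a conjecture of Kong, Peng, and Tran, who predicted the bound
$K^2$, and shows that their cubic upper bound has the optimal exponent and the
optimal leading coefficient. The examples are built from three cosets attached
to a path of length five in an arc-transitive graph.

Cubic growth also occurs in $2$-step nilpotent groups of prime exponent, and in
a fixed connected nilpotent Lie group. In the positive direction, we prove that
the bound $K^2$ always holds for a suitable translate of the image of a finite
set.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the loss in the doubling constant when one passes to a
quotient group. For a finite nonempty subset $A$ of a group $G$, put
$\sigma(A)=|A^2|/|A|$. The same definition, with Haar measure in place of
cardinality, applies to compact sets of positive measure in unimodular locally
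compact groups. If $\pi:G\to Q$ is a quotient map, then $\sigma(\pi(A))$ may be
larger than $\sigma(A)$, and the problem is to decide by how much.

Suppose that $\sigma(A)\leq K$. In their study of small measure expansion, An,
Jing, Tran, and Zhang~\cite{AJTZ} obtained the bound $\sigma(\pi(A))\leq32K^6$.
Kong, Peng, and Tran~\cite{KPT} proved, for all unimodular groups, that
\begin{equation}\label{eq:KPT}
 \sigma(\pi(A))\leq K^3\quad\text{in general},\qquad
 \sigma(\pi(A))\leq K^2\quad\text{if }A=A^{-1}.
\end{equation}
They showed that the second estimate is asymptotically sharp, and conjectured
that it remains true without the symmetry assumption; see the paragraph
following Theorem~1.1 in~\cite{KPT}.

We begin with a reformulation that takes place entirely in the quotient.

\begin{proposition}\label{prop:reduction}
Let $S$ be a finite nonempty subset of a group $Q$.
\begin{enumerate}[\rm(i)]
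\item If $S=\pi(A)$ for a homomorphism $\pi:G\to Q$ and a finite set $A$ with
$\sigma(A)\leq K$, then some nonempty $L\subseteq S$ satisfies
$|SL\cup LS|\leq K|L|$.
\item If $L\subseteq S$ satisfies $|SL\cup LS|<K|L|$, then for every
sufficiently large finite group $H$ there is a set $A\subseteq Q\times H$ with
$\sigma(A)\leq K$ whose projection to $Q$ is $S$.
\end{enumerate}
\end{proposition}

Using Proposition~\ref{prop:reduction}, we disprove the conjecture and
determine the correct bound up to a lower order term.

\begin{theorem}\label{thm:main}
For every real $K>22$ there are a finite group $G$, a quotient map
$\pi:G\to Q$, and a nonempty set $A\subseteq G$ such that $\sigma(A)\leq K$ and
\begin{equation}\label{eq:main}
 \sigma(\pi(A))\geq K^3-22K^2.
\end{equation}
\end{theorem}

Thus the conjecture fails for every $K>23$. Moreover, the bound $K^3$
in~\eqref{eq:KPT} cannot be lowered to $(1-\varepsilon)K^3$ for any fixed
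$\varepsilon>0$, however large $K$ is assumed to be. We do not determine the
second order term, and the constant $22$ has not been optimized.

The groups in Theorem~\ref{thm:main} contain large symmetric groups. One may
therefore ask whether the conjecture survives in groups that are close to
abelian, or in connected Lie groups with compact kernel, which is the setting
that motivated~\cite{KPT}. It fails in both. Below, $\Heis(\R)$ denotes the
real Heisenberg group and $\T=\R/\Z$.

\begin{theorem}\label{thm:nil}
There is an absolute constant $c>0$ such that, in each of the following
settings and for arbitrarily large $K$, there is a set $A\subseteq G$ with
\[
 \sigma(A)\leq K\qquad\text{and}\qquad\sigma(\pi(A))\geq cK^3.
\]
\begin{enumerate}[\rm(i)]
\item $G$ is a finite $2$-step nilpotent group, depending on $K$, whose exponent
is any prescribed odd prime, and $\pi$ is a quotient map with central kernel.
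\item $G=\Heis(\R)\times\R\times\T^3$, the set $A$ is compact of positive
measure, and $\pi$ is the quotient by the last circle factor.
\end{enumerate}
\end{theorem}

A form of the conjecture is nevertheless true. In a nonabelian group the
doubling constant is not translation invariant, and one translation is enough
to remove the additional factor of $K$.

\begin{theorem}\label{thm:translate}
Let $A$ be a finite nonempty subset of a group $G$ with $\sigma(A)\leq K$, and
let $\pi:G\to Q$ be a homomorphism. Then there is $x\in\pi(A)$ such that
\[
 \sigma(x\pi(A))\leq K^2.
\]
In particular, $\sigma(\pi(A))\leq K^2$ whenever $\pi(A)$ is invariant under
conjugation by its own elements, for instance when $Q$ is abelian.
\end{theorem}

\subsection{Relation to earlier work}

Part (i) of Proposition~\ref{prop:reduction} is a two-sided form of the level
set selection of Jing, Kong, and Roy~\cite[Proposition~1.1]{JKR}, which rests on
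the spillover inequality; see~\cite[Lemma~3.3]{KPT}. The lift in part (ii) is
the one used in~\cite[Proposition~2.1]{KPT}. In the proof of
Theorem~\ref{thm:nil} we borrow two more devices from that construction, namely
a Sidon set and a very small set whose sumset is a whole group.
Theorem~\ref{thm:translate} combines Proposition~\ref{prop:reduction} with a
lemma of Petridis~\cite{Petridis}.

In the example of~\cite{KPT} the long fibers lie over a subgroup, and $S$ is
contained in about $K$ cosets of that subgroup. This produces growth of order
$K^2$. We place the long fibers over a coset $L$ for which $L^2$ is already
about $K$ times as large as $L$, and this accounts for the third factor of $K$.
To obtain the leading coefficient $1$, we also need the three sets $SL$, $L^2$,
and $LS$ to almost coincide. This is what the graph in Section~\ref{sec:main}
provides.

\subsection*{Organization}

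Section~\ref{sec:prelim} collects the facts we use.
Proposition~\ref{prop:reduction} and Theorem~\ref{thm:translate} are
established in Section~\ref{sec:level}. Section~\ref{sec:main} contains the
construction for Theorem~\ref{thm:main}. In Section~\ref{sec:nil} we prove
Theorem~\ref{thm:nil} and give an example for a two-parameter bound
from~\cite{KPT}. For completeness, the appendix derives the known cubic upper
bound for finite sets.

\subsection*{Notation and convention}

For subsets $A,B$ of a group, $AB$ is the set of products $ab$ with $a\in A$
and $b\in B$, we put $A^2=AA$, and $A^{-1}$ is the set of inverses. Abelian
direct factors are written additively. In a unimodular group, $|\cdot|$ denotes
Haar measure. This is counting measure on discrete groups, Lebesgue measure on
$\R$ and $\Heis(\R)$, probability measure on tori, and product measure on direct
products. Groups act on the left, and $u\sim v$ means that two vertices of a
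graph are adjacent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group actions}

Let a finite group $\Gamma$ act on a set. For tuples $\mathbf u,\mathbf v$ of
points, of the same length, write
\[
 \Gamma[\mathbf u\to\mathbf v]=\{g\in\Gamma:g\mathbf u=\mathbf v\},
 \qquad \Gamma_{\mathbf u}=\Gamma[\mathbf u\to\mathbf u].
\]
If $g\mathbf u=\mathbf v$, then
$\Gamma[\mathbf u\to\mathbf v]=g\Gamma_{\mathbf u}=\Gamma_{\mathbf v}g$.

\begin{fact}\label{fact:cosets}
If $B=\Gamma[\mathbf u\to\mathbf u']$ and $C=\Gamma[\mathbf v'\to\mathbf v]$
are nonempty, then
\[
 |BC|=\frac{|B||C|}{|\Gamma_{\mathbf u}\cap\Gamma_{\mathbf v}|}.
\]
\end{fact}

\begin{proof}
For $b\in B$ and $c\in C$ we have $BC=b\Gamma_{\mathbf u}\Gamma_{\mathbf v}c$.
Now use the formula $|H_1H_2|=|H_1||H_2|/|H_1\cap H_2|$ for subgroups
$H_1,H_2$.
\end{proof}

An action by automorphisms on a finite $d$-regular graph, with $d\geq1$, is
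\emph{arc-transitive} if it is transitive on ordered pairs of adjacent
vertices. In that case all vertex stabilizers have a common order $m$, and for
vertices $u\sim u'$ and $v\sim v'$ we have
\begin{equation}\label{eq:sizes}
 |\Gamma[u\to v]|=m,\qquad |\Gamma[(u,u')\to(v,v')]|=m/d.
\end{equation}

\subsection{Additive combinatorics}

The following is~\cite[Proposition~2.1]{Petridis}. It is needed only for
Theorem~\ref{thm:translate}.

\begin{fact}[Petridis]\label{fact:Petridis}
Let $X,B$ be finite nonempty subsets of a group, and suppose that
$|XB|/|X|\leq|ZB|/|Z|$ for all nonempty $Z\subseteq X$. Then every finite set
$C$ satisfies
\[
 |CXB|\leq\frac{|XB|}{|X|}\,|CX|.
\]
\end{fact}

For a commutative ring $R$, the Heisenberg group $\Heis(R)$ is the set $R^3$
with the product
\begin{equation}\label{eq:Heis}
 (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\end{equation}
It is $2$-step nilpotent, and it has exponent $p$ when $R$ is a field of odd
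characteristic $p$. Lebesgue measure is a two-sided Haar measure on
$\Heis(\R)$. We need sets $Y$ in these groups for which $Y^2$ is large while
$Y^{-1}Y$ and $YY^{-1}$ are small.

\begin{lemma}\label{lem:Heis}
Let $q$ be a positive integer.
\begin{enumerate}[\rm(i)]
\item If $R$ has $q$ elements, there is $Y\subseteq\Heis(R)$ with
\[
 |Y|=|Y^{-1}Y|=|YY^{-1}|=q,\qquad |Y^2|=q^2.
\]
\item There is a compact $Y\subseteq\Heis(\R)$ with
\[
 |Y|=1,\qquad |Y^{-1}Y|,\,|YY^{-1}|\leq16,\qquad q\leq|Y^2|\leq16q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $Y=gU$ for an element $g$ and a set $U$. Hence
$|Y^{-1}Y|=|U^{-1}U|$, $|YY^{-1}|=|UU^{-1}|$, and $|Y^2|=|UgU|$.

For (i), take $g=(1,0,0)$ and the subgroup $U=\{(0,y,0):y\in R\}$. Then
$UgU=\{(1,y+y',y'):y,y'\in R\}$ has $q^2$ elements.

For (ii), take $g=(q,0,0)$ and $U=[0,1]^3$. Since
$(x,y,z)^{-1}=(-x,-y,xy-z)$, both $U^{-1}U$ and $UU^{-1}$ lie in
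$[-1,1]^2\times[-2,2]$. The elements of $UgU$ are
\[
 \bigl(q+x+x',\ y+y',\ z+z'+(q+x)y'\bigr),
\]
with all six variables in $[0,1]$. So $|UgU|\leq4(q+3)\leq16q$. Setting
$x=z=z'=0$ gives a parallelepiped of volume $q$ inside $UgU$.
\end{proof}

\section{A two-sided level set argument}\label{sec:level}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For (i) and an integer $t\geq1$, put
\[
 L_t=\{y\in S:|A\cap\pi^{-1}(y)|\geq t\}.
\]
If $z\in SL_t$, then $A^2\cap\pi^{-1}(z)$ contains a left translate of a fiber
of $A$ with at least $t$ elements. If $z\in L_tS$, it contains a right
translate of such a fiber. Thus each $z$ belongs to $SL_t\cup L_tS$ for at most
$|A^2\cap\pi^{-1}(z)|$ values of $t$, and
\[
 \sum_{t\geq1}|SL_t\cup L_tS|\leq|A^2|\leq K|A|=K\sum_{t\geq1}|L_t|.
\]
One of the nonempty sets $L_t$ therefore has the required property.

For (ii), take
\begin{equation}\label{eq:lift}
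 A=(L\times H)\cup(S\times\{1\}).
\end{equation}
Its projection is $S$. Because $L\subseteq S$, we have
\begin{equation}\label{eq:liftsquare}
 A^2\subseteq\bigl((SL\cup LS)\times H\bigr)\cup\bigl(S^2\times\{1\}\bigr).
\end{equation}
Consequently
\[
 \sigma(A)\leq\frac{|SL\cup LS|}{|L|}+\frac{|S^2|}{|L||H|},
\]
which is at most $K$ once $|H|$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
Let $S=\pi(A)$, and let $L$ be given by Proposition~\ref{prop:reduction}(i).
Choose a nonempty $X\subseteq L$ minimizing $|XS|/|X|$. The minimum is at most
$|LS|/|L|\leq K$. Fact~\ref{fact:Petridis}, with $B=C=S$, gives
\[
 |SXS|\leq K|SX|\leq K|SL|\leq K^2|L|\leq K^2|S|.
\]
For any $x\in X$ we get $|(xS)^2|=|SxS|\leq K^2|xS|$. If $Sx=xS$, then
$|SxS|=|S^2|$, which proves the last assertion.
\end{proof}

\section{Disproof of the Kong--Peng--Tran conjecture}\label{sec:main}

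The main step is the following lemma. Three of the five products that make up
$SL\cup LS$ fall into one set of size $d|L|$, and the other two are single
cosets.

\begin{lemma}\label{lem:path}
Let a finite group $\Gamma$ act arc-transitively on a finite $d$-regular graph,
with vertex stabilizers of order $m$. Let $v_0\sim v_1\sim\cdots\sim v_5$ be
vertices, and let $\Delta$ be the subgroup fixing each of $v_0,v_1,v_4,v_5$.
Then there are nonempty sets $L\subseteq S\subseteq\Gamma$ with
\[
 |SL\cup LS|\leq(d+2)|L|
 \qquad\text{and}\qquad
 \sigma(S)\geq\frac{m}{d(d+2)|\Delta|}.
\]
\end{lemma}

\begin{proof}
Put $S=L\cup B\cup C$, where
\begin{align*}
 L&=\Gamma[v_3\to v_2],\\
 B&=\Gamma[(v_0,v_1)\to(v_3,v_2)],\\
 C&=\Gamma[(v_3,v_2)\to(v_4,v_5)].
\end{align*}
By~\eqref{eq:sizes}, $|L|=m$ and $|B|=|C|=m/d$.

\medskip
\noindent\emph{Products involving $L$.}
The set $D=\{g\in\Gamma:gv_3\sim v_2\}$ has $dm$ elements. For
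$\ell,\ell'\in L$, $b\in B$, and $c\in C$, we have
\begin{align*}
 \ell\ell'v_3&=\ell v_2\sim\ell v_3=v_2,\\
 b\ell v_3&=bv_2\sim bv_1=v_2,\\
 \ell cv_3&=\ell v_4\sim\ell v_3=v_2.
\end{align*}
Hence $L^2\cup BL\cup LC\subseteq D$. For the two remaining products,
\[
 \ell bv_0=\ell v_3=v_2,\qquad c\ell v_3=cv_2=v_5.
\]
So $LB\subseteq\Gamma[v_0\to v_2]$ and $CL\subseteq\Gamma[v_3\to v_5]$, and each
has at most $m$ elements. Altogether $|SL\cup LS|\leq(d+2)m$.

\medskip
\noindent\emph{The product $BC$.}
Since $\Gamma_{(v_0,v_1)}\cap\Gamma_{(v_4,v_5)}=\Delta$, Fact~\ref{fact:cosets}
gives
\[
 |S^2|\geq|BC|=\frac{m^2}{d^2|\Delta|}.
\]
Dividing by $|S|\leq m(d+2)/d$ completes the proof.
\end{proof}

We now need an action in which $\Delta$ has index about $d^5$ in a vertex
stabilizer.

\begin{lemma}\label{lem:graph}
For every integer $d\geq5$, there are an action and vertices $v_0,\dots,v_5$ as
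in Lemma~\ref{lem:path} with $m=d!$ and $|\Delta|=(d-5)!$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of words of length at most three in the letters
$1,\dots,d$ in which consecutive letters differ. It includes the empty word
$\varnothing$. Let $s_i$ be the involution of $\Omega$ that exchanges $w$ and
$iw$ for each $w\in\Omega$ of length at most two not beginning with $i$, and
fixes all other words. Then
\begin{equation}\label{eq:words}
 s_i(\varnothing)=i,\qquad s_is_js_k(\varnothing)=ijk
 \quad\text{for distinct }i,j,k.
\end{equation}
In particular, $s_1,\dots,s_d$ are distinct and nontrivial. Let $F$ be the
finite group they generate. The graph on $F$ with edges $\{v,vs_i\}$ is
$d$-regular.

The group $\Sym(d)$ acts on $\Omega$ by substitution of letters, and
$\tau s_i\tau^{-1}=s_{\tau(i)}$. Conjugation therefore gives an action of
$\Sym(d)$ by automorphisms of $F$, which we write as $v\mapsto\tau(v)$. Let
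$\Gamma=F\rtimes\Sym(d)$ act on the vertices by
\[
 (f,\tau)v=f\tau(v).
\]
This action preserves adjacency and is transitive on vertices. The stabilizer of
the vertex $1_F$ is $\Sym(d)$, which is transitive on the neighbors
$s_1,\dots,s_d$. Thus the action is arc-transitive and $m=d!$.

Take
\[
 v_0=s_1,\quad v_1=1_F,\quad v_2=s_2,\quad v_3=s_2s_3,\quad
 v_4=s_2s_3s_4,\quad v_5=s_2s_3s_4s_5.
\]
An element of $\Delta$ fixes $v_1$, so it is some $\tau\in\Sym(d)$. As $\tau$
fixes $v_0$ and $v_4$, it follows from~\eqref{eq:words} that $\tau$ fixes each
of the letters $1,2,3,4$. The equation $\tau(v_5)=v_5$ now reads
$v_4s_{\tau(5)}=v_4s_5$, so $\tau(5)=5$. Conversely, every permutation fixing
$1,\dots,5$ lies in $\Delta$. Hence $|\Delta|=(d-5)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lceil K\rceil-3$, so that $d\geq K-3$ and $d+2<K$.
Lemmas~\ref{lem:path} and~\ref{lem:graph} give a finite group $Q=\Gamma$ and
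sets $L\subseteq S\subseteq Q$ with $|SL\cup LS|<K|L|$ and
\[
 \sigma(S)\geq\frac{(d-1)(d-2)(d-3)(d-4)}{d+2}
 \geq K^3\prod_{j=4}^{7}\Bigl(1-\frac jK\Bigr)
 \geq K^3\Bigl(1-\frac{22}{K}\Bigr).
\]
By Proposition~\ref{prop:reduction}(ii), $S$ is the projection of a set $A$ with
$\sigma(A)\leq K$ in a finite group $G=Q\times H$. This proves~\eqref{eq:main}.
\end{proof}

\section{Proof of the nilpotent theorem}\label{sec:nil}

Both parts of Theorem~\ref{thm:nil} come from one construction, in which we
enlarge $L$ by thin subsets of about $K$ central translates of $L^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $Q=N\times E\times W$, where $N$ is a Heisenberg group, $E$ is abelian, and
$W$ is compact abelian. Let $Y\subseteq N$ be given by Lemma~\ref{lem:Heis}.
For compact sets $I,J\subseteq E$ and $X\subseteq W$ with $X+X=W$, put
\[
 L=Y\times I\times W,\qquad P=Y^{-1}\times J\times X,\qquad S=L\cup P.
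\]
Then $SL\cup LS=L^2\cup PL\cup LP$, and so
\begin{equation}\label{eq:nilupper}
 |SL\cup LS|\leq
 \Bigl(|Y^2||I+I|+\bigl(|Y^{-1}Y|+|YY^{-1}|\bigr)|I+J|\Bigr)|W|.
\end{equation}
Inversion preserves Haar measure on $N$, so we also have
\begin{equation}\label{eq:nillower}
 |S^2|\geq|P^2|=|Y^2||J+J||W|.
\end{equation}

\medskip
\noindent\emph{Finite groups.}
Let $q$ be a power of the given odd prime $p$, and put $n=q^2$. Take
$N=\Heis(\F_q)$, $E=\F_q^2$, and $W=\F_n^2$. Let $I=\{0\}$, let
$J=\{(t,t^2):t\in\F_q\}$, and let $X$ be the union of the two coordinate axes of
$W$. As $p$ is odd, the pair $(s+t,s^2+t^2)$ determines $\{s,t\}$. Hence
$|J+J|\geq q^2/2$.

Here $|L|=qn^2$ and $|P|\leq2q^2n\leq|L|$. By~\eqref{eq:nilupper}
and~\eqref{eq:nillower},
\[
 |SL\cup LS|\leq3q|L|,\qquad
 \sigma(S)\geq\frac{q^4n^2/2}{2qn^2}=\frac{q^3}{4}.
\]
Apply Proposition~\ref{prop:reduction}(ii) with $K=4q$ and with $H$ a large
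elementary abelian $p$-group. The group $G=Q\times H$ is $2$-step nilpotent of
exponent $p$, the kernel $H$ is central, and $\sigma(\pi(A))\geq K^3/256$.

\medskip
\noindent\emph{The connected group.}
Let $q$ be a positive integer. Take $N=\Heis(\R)$, $E=\R$, and $W=\T^2$. Let
$I=[0,1]$, let $J=\{4,4^2,\dots,4^q\}+I$, and let $X$ be the union of the two
coordinate circles of $W$. The numbers $4^i+4^j$ with $1\leq i\leq j\leq q$ are
distinct multiples of $4$. Thus $|I+J|=2q$ and $|J+J|=q(q+1)$.

Since $X$ is null, $|S|=|L|=1$. By~\eqref{eq:nilupper} and~\eqref{eq:nillower},
\[
 |SL\cup LS|\leq32q+64q=96q,\qquad \sigma(S)\geq q^3.
\]
Define the compact set $A\subseteq G=Q\times\T$ by~\eqref{eq:lift} with $H=\T$.
A point of $\T$ is null, so $|A|=1$, and~\eqref{eq:liftsquare} gives
$|A^2|\leq96q$. With $K=96q$ we obtain $\sigma(\pi(A))\geq(K/96)^3$.

Both parts therefore hold with $c=96^{-3}$.
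\end{proof}

We finish with the two-parameter estimate of~\cite[Theorem~4.2(iii)]{KPT}: if
$|A^2|\leq K_1|A|$ and $|A^{-1}A|\leq K_2|A|$, then
$\sigma(\pi(A))\leq K_1K_2$. By Ruzsa's triangle inequality one can always take
$K_2=K_1^2$, so only the range $K_2\leq K_1^2$ is of interest. The next example
shows that the estimate is asymptotically sharp whenever $K_2\to\infty$ and
$K_1/\sqrt{K_2}$ is an integer.

\begin{example}
Let $K>22$, let $A$ and $\pi$ be as in Theorem~\ref{thm:main}, and let $r$ be a
positive integer. Take $Y\subseteq\Heis(\Z/r\Z)$ from Lemma~\ref{lem:Heis}(i).
Put $A'=A\times Y$, and let $\pi'$ be the product of $\pi$ with the identity
map. All the relevant ratios are multiplicative in direct products, so
\[
 |A'^2|\leq rK|A'|,\qquad |A'^{-1}A'|\leq K^2|A'|.
\]
With $K_1=rK$ and $K_2=K^2$, we have
\[
 \sigma(\pi'(A'))\geq r(K^3-22K^2)
 =\Bigl(1-\frac{22}{\sqrt{K_2}}\Bigr)K_1K_2.
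\]
\end{example}

\appendix
\section{A direct proof of the cubic upper bound}

The following is the discrete case of the first inequality in~\eqref{eq:KPT},
due to Kong, Peng, and Tran. The proof below merges their two applications of
Ruzsa's triangle inequality into one injection.

\begin{theorem}[\cite{KPT}]
If $A$ is a finite nonempty subset of a group with $\sigma(A)\leq K$, and $\pi$
is a homomorphism, then $\sigma(\pi(A))\leq K^3$.
\end{theorem}

\begin{proof}
Let $S=\pi(A)$, take $L$ from Proposition~\ref{prop:reduction}(i), and put
$D=SL\cup LS$. For each $z\in S^2$, fix $s_z,t_z\in S$ with $z=s_zt_z$. Consider
the map
\[
 S^2\times L\times L\to D\times D\times D,\qquad
 (z,x,y)\mapsto(s_zx,\ yx,\ yt_z).
\]
The image determines $z=(s_zx)(yx)^{-1}(yt_z)$. It then determines $s_z$ and
$t_z$, and hence $x$ and $y$. The map is therefore injective, and
$|S^2||L|^2\leq|D|^3\leq K^3|L|^3$. Since $|L|\leq|S|$, the result follows.
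\end{proof}

\end{document}
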